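\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\SO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[Plane \'etale covers and monogenic extensions]{Plane \'etale covers of affine curves and monogenic extensions of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
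\subjclass[2020]{14H30, 14H50, 11R58, 11R04}
\keywords{\'etale cover, plane curve, monogenic field, power integral basis, totally real field}

\begin{document}

\begin{abstract}
We prove that every smooth affine curve over a finite field has a finite \'etale cover which is a closed subcurve of the affine plane. More precisely, every finite extension $K$ of $\FF_q(t)$ has a finite extension $L$, unramified at all finite places, whose ring of integers is of the form $\FF_q[t][\alpha]$. This settles for function fields the question of whether every global field is contained in a monogenic one. Among perfect ground fields, these statements hold exactly for the algebraic extensions of finite fields. Over such a field a reduced affine curve has a plane \'etale cover if and only if its singularities are planar. The same construction shows that the ring of integers of a totally real (respectively, CM) number field is contained in an order $\ZZ[\alpha]$ of a totally real (respectively, CM) field, and that this order can be taken maximal at any given finite set of primes.
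\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the following question: \emph{is every global field contained in a monogenic one?} A number field $L$ is monogenic if $\SO_L=\ZZ[\alpha]$ for some $\alpha$. Likewise, a finite extension $L$ of $k(t)$ is monogenic if the integral closure $\SO_L$ of $k[t]$ in $L$ is $k[t][\alpha]$. Non-monogenic fields have been known since Dedekind, and they are abundant even when there is no local obstruction (see~\cite{ABS}). On the other hand, by the Kronecker--Weber theorem every abelian number field lies in a monogenic field, and the cyclotomic function fields of Carlitz and Hayes (see~\cite{Hayes}) are monogenic too. Our main result, Theorem~\ref{main}, answers the question affirmatively for all global function fields. It does so in a strong form, since the monogenic extension can be taken unramified at every finite place.

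In geometric terms, every smooth affine curve over a finite field has a finite \'etale cover that embeds in $\Aff^2$ as a closed subscheme. We also determine the scope of this phenomenon. It occurs over a perfect field $k$ if and only if $k$ is algebraic over a finite field. It extends to the reduced curves with planar singularities, and to no other reduced curves (Theorem~\ref{singular}). The degree of the cover cannot be bounded in terms of the genus and the number of punctures (Corollary~\ref{unbounded}).

\medskip
\noindent
The closest earlier results that we know of allow either a second generator or a change of base ring. Pleasants~\cite{Pl} computed the number of generators of a ring of integers; in the absence of local obstructions two are enough. The local--global principle of Skolem, Rumely~\cite{Ru} and Moret-Bailly~\cite{MB}, applied to the scheme of generators studied in~\cite{ABHS}, shows that a ring of integers becomes monogenic after a finite extension of the \emph{base}. In our question the base is fixed. Frei~\cite{Frei} solved another extension problem of this type: a ring of integers in a function field is always contained in one that is generated by its units. Corollary~\ref{units} sharpens this for integral closures of $\FF_q[t]$.

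\medskip
\noindent
The construction is explained in Section~\ref{criterion.section}. Given a finite morphism $Y\to X$, we choose a divisor $H\subset\Aff^1_X$, finite over $X$, over which $Y$ becomes monogenic. The finite morphism $Y\times_XH\to H\subset\Aff^1_X$ is then deformed to a closed immersion, using a generator as normal displacement. Separating the sheets of a finite morphism in this manner is a technique from projective geometry; see Gallego, Gonz\'alez and Purnaprajna~\cite{GGP}, where the displacement has to span the trace--zero module. Here there is only one normal direction, and the displacement has to generate the algebra. To find $H$ we use the torsion of Picard groups, as in~\cite{MB} and~\cite{GLL}. To make the cover \'etale we use the device, due to Abhyankar~\cite{Ab} (see also~\cite{Ke}), of adding $p$--th powers to an equation. Section~\ref{curves.section} contains the results on curves.

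\medskip
\noindent
In Section~\ref{real.section} we turn to number fields. There we do not settle the question, because we cannot show that the orders we construct are maximal at all primes. What we prove (Theorem~\ref{real}) is that the construction can be controlled at the archimedean places and at any finite set of primes. In particular, finitely many totally real algebraic integers are always polynomials, with coefficients in $\ZZ$, in a single totally real algebraic integer. For this we adapt the oscillation argument of Robinson~\cite{Ro} and Cantor~\cite{Ca}.

\section{Monogenic covers by deformation of a finite morphism}\label{criterion.section}

The aim of this section is Theorem~\ref{general}. It rests on an explicit criterion, Proposition~\ref{criterion}, which will be used again in Section~\ref{real.section}.

\begin{noname}\label{setup}
{\bf Notation and conventions.}
\begin{enumerate}
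\item $A$ is either $\ZZ$ or the coordinate ring of a smooth connected affine curve over an algebraic extension of a finite field. The residue field of a prime $\mathfrak p$ of $A$ is $\kappa(\mathfrak p)$.
\item $B$ is a finite locally free $A$--algebra of rank $r\geq1$. We call $B$ \emph{curvilinear} if $B\otimes_A\overline{\kappa(\mathfrak p)}$ is generated as an algebra by one element for every maximal ideal $\mathfrak p$. Equivalently, each of these algebras is a product of rings $\overline{\kappa(\mathfrak p)}[z]/(z^e)$. Since the fields $\kappa(\mathfrak p)$ are perfect, $B$ is curvilinear whenever it is a Dedekind domain.
\item A polynomial in $A[x]$ is \emph{primitive} if its coefficients generate the unit ideal. We write $f'$ for the derivative of $f$ with respect to $x$.
\item Covers are finite and surjective.
\end{enumerate}
\end{noname}

\begin{definition}\label{separating}
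A \emph{separating pair} for $B$ consists of $q\in B[x]$ and a primitive $\gamma\in A[x]$ such that $B[x,\gamma^{-1}]=A[x,\gamma^{-1}][q]$ and $q'$ is a unit of $B[x,\gamma^{-1}]$.
\end{definition}

\begin{proposition}\label{criterion}
Let $(q,\gamma)$ be a separating pair, let $m=\deg\gamma$ and let $N>\deg q$. Let $h\in A[x]$ be monic of degree $N(m+1)$, with $(h,\gamma)=A[x]$. Put
\[
g=h-\gamma^Nq,\qquad C=B[x]/(g),
\]
and let $\alpha\in C$ be the class of $x$. Then
\begin{enumerate}
\item $C$ is a free $B$--module of rank $N(m+1)$ and $\gamma(\alpha)$ is a unit;
\item $C=A[\alpha]$;
\item if $\mathfrak p$ is a prime of $A$ and $(h/\gamma^N)'\in\mathfrak pA[x,\gamma^{-1}]$, then $C$ is \'etale over $B$ at all primes above $\mathfrak p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\deg(\gamma^Nq)<N(m+1)$, the polynomial $g$ is monic of degree $N(m+1)$. Moreover $(g,\gamma)=(h,\gamma)=B[x]$. This gives (1).

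The ring $C$ is integral over its subring $A[\alpha]$, so $\gamma(\alpha)$ is already a unit of $A[\alpha]$. Hence
\[
q(\alpha)=h(\alpha)\gamma(\alpha)^{-N}\in A[\alpha].
\]
The surjection $B[x,\gamma^{-1}]\to C$ thus sends $x$, $\gamma^{-1}$ and $q$ into $A[\alpha]$. These three elements generate $B[x,\gamma^{-1}]$ over $A$, so (2) follows.

Finally, differentiating $g=\gamma^N(h/\gamma^N-q)$ and evaluating at $\alpha$, we get
\[
g'(\alpha)\equiv-\gamma(\alpha)^Nq'(\alpha)\pmod{\mathfrak pC}.
\]
The right hand side is a unit, which proves (3).
\end{proof}

\begin{remark}
Let $X=\Spec A$ and $Y=\Spec B$. The equations $h-s\gamma^Nq=0$ define a flat family $Z_s$ of covers of $Y$, each with a finite morphism to $\Aff^1_X$. For $s=0$ this morphism has degree $r$ onto the divisor $H=\{h=0\}$. For $s=1$ it is a closed immersion.
\end{remark}

The next two lemmas provide the data required by Proposition~\ref{criterion}. The first is a one--variable form of the fact, going back to Kronecker and Hensel, that a ring of integers is generated by its generic element.

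\begin{lemma}\label{pairs}
If $B$ is curvilinear, then it has a separating pair.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ generate $B$ as an $A$--module. Let $\rho=\binom r2$, choose an integer $D>\max(\rho,1)$ and put
\[
q=x+\sum_{i=1}^nb_ix^{D^i}.
\]
Fix a maximal ideal $\mathfrak p$, write $\kappa=\kappa(\mathfrak p)$ and choose a basis of $B\otimes\kappa$. For $b=\sum u_ib_i$, the determinant of $1,b,\dots,b^{r-1}$ in this basis is a form of degree $\rho$ in $\kappa[u_1,\dots,u_n]$. It is nonzero because $B$ is curvilinear. As $D>\rho$, the substitution $u_i=x^{D^i}$ takes its monomials to distinct powers of $x$. Therefore $q-x$, and hence $q$, generates $B\otimes\kappa(x)$ over $\kappa(x)$. Also $q'(0)=1$, so the norm of $q'$ is nonzero in $\kappa[x]$ and $q'$ is a unit of $B\otimes\kappa(x)$.

Let $\mathfrak J\subset A[x]$ be the annihilator of the finite $A[x]$--module
\[
B[x]/A[x][q]\ \oplus\ B[x]/(q').
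\]
By Nakayama's lemma this module vanishes at the prime $\mathfrak pA[x]$. Thus $\mathfrak J\not\subset\mathfrak pA[x]$ for every maximal ideal $\mathfrak p$, and there are $f_1,\dots,f_l\in\mathfrak J$ whose coefficients together generate $A$. If $E$ exceeds their degrees, then $\gamma=\sum x^{jE}f_j$ is a primitive element of $\mathfrak J$, and $(q,\gamma)$ is a separating pair.
\end{proof}

The second lemma is essentially Skolem's theorem that a primitive polynomial represents a unit over a finite extension. We recall the proof because we need to know the degree.

\begin{lemma}\label{skolem}
Let $\gamma\in A[x]$ be primitive of degree $m$. Then there exist $N_0\geq1$ and a monic $h_0\in A[x]$ of degree $N_0(m+1)$ such that $(h_0,\gamma)=A[x]$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\PP^1_A$ be the divisor $x_0^{m+1}\gamma(x_1/x_0)=0$. It contains no fiber, so it is finite over $A$. The group $\Pic\Sigma$ is torsion. Indeed, by a limit argument we may assume that $A$ is of finite type over $\ZZ$, and we may replace the affine scheme $\Sigma$ by its reduction. The normalization of $\Sigma$ has finite class group. The kernel of the pullback to the normalization is a quotient of the group of units modulo the conductor, which is finite.

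Choose $N_0$ such that $\SO_\Sigma(N_0)$ is trivial and let $n=N_0(m+1)$. Since $H^1(\PP^1_A,\SO(n-m-1))=0$, a nowhere vanishing section of $\SO_\Sigma(n)$ lifts to a form $G(x_0,x_1)$ of degree $n$. As $\Sigma$ contains the section $x_0=0$, the coefficient $G(0,1)$ is a unit. We take $h_0=G(1,x)/G(0,1)$.
\end{proof}

\begin{theorem}\label{general}
Assume that $A$ has characteristic $p>0$ and let $u\in A[x]$ be primitive. The following are equivalent:
\begin{enumerate}
\item $B$ is curvilinear;
\item there is an \'etale cover $\Spec C\to\Spec B$ with $C=A[\alpha]$ for some $\alpha$.
\end{enumerate}
In that case $C$ and $\alpha$ can be chosen so that $u(\alpha)$ is a unit.
\end{theorem}

\begin{proof}
Condition (1) says that the tangent spaces of the geometric closed fibers of $\Spec B$ have dimension at most $1$. \'Etale morphisms induce isomorphisms on tangent spaces, so (2) implies (1).

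Assume (1) and take a separating pair $(q,\gamma)$ as in Lemma~\ref{pairs}. The pair $(q,u\gamma)$ is separating too, so we may assume that $u$ divides $\gamma$. Take $N_0$ and $h_0$ as in Lemma~\ref{skolem}, and let $j>\deg q$ be a multiple of $p$. Put $N=jN_0$ and $h=h_0^j$. Then $h/\gamma^N$ is a $p$--th power, so its derivative is zero. Now apply Proposition~\ref{criterion}.
\end{proof}

\section{First application: plane covers of affine curves}\label{curves.section}

In this section $k$ is a perfect field. If $K$ is a finite extension of $k(t)$, then $\SO_K$ denotes the integral closure of $k[t]$ in $K$. It is finite over $k[t]$ and smooth over $k$. Before proving the main theorem we record the obstruction that accounts for its hypothesis on $k$.

\begin{proposition}\label{obstruction}
Let $Y=\Spec B$ be a smooth connected affine curve over $k$ and let $Z=\Spec C\to Y$ be a flat cover of degree $n$. Assume either that
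\begin{enumerate}
\item $B$ is finite over $k[t]$ and $C=k[t][\alpha]$; or that
\item $Z\to Y$ is \'etale and $Z$ is a closed subscheme of $\Aff^2_k$.
\end{enumerate}
Then $\Omega_Y^{\otimes n}$ is trivial.
\end{proposition}

\begin{proof}
In both cases we show that $C\otimes_B\Omega_Y\simeq C$; the statement follows by taking determinants over $B$. In case (2), the pullback of $\Omega_Y$ is $\Omega_Z$, which is trivial by adjunction.

In case (1), $C$ is locally free and generated by $\alpha$ over both $k[t]$ and $B$. Over each of them it is therefore defined by one monic equation, the characteristic polynomial of $\alpha$. Hence $\Hom_{k[t]}(C,k[t])$ and $\Hom_B(C,B)$ are free $C$--modules of rank one. By duality $\Hom_{k[t]}(B,k[t])\simeq\Omega_Y$, so
\[
C\simeq\Hom_{k[t]}(C,k[t])\simeq\Hom_B(C,\Omega_Y)\simeq C\otimes_B\Omega_Y.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For a perfect field $k$ the following are equivalent:
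\begin{enumerate}
\item[(a)] $k$ is algebraic over a finite field;
\item[(b)] every finite extension of $k(t)$ is contained in a monogenic one;
\item[(c)] every finite extension $K$ of $k(t)$ has a finite extension $L$ such that $\SO_L$ is \'etale over $\SO_K$ and $\SO_L=k[t][\alpha]$ for some $\alpha$;
\item[(d)] every smooth connected affine curve over $k$ has a connected \'etale cover which is a closed subscheme of $\Aff^2_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Theorem~\ref{general}, applied to $A=k[t]$ and $B=\SO_K$, gives a nonzero finite \'etale $\SO_K$--algebra $C$ generated by one element over $k[t]$. The ring $C$ is a product of Dedekind domains. Each factor is of the form $\SO_L$, is \'etale over $\SO_K$, and is monogenic because it is a quotient of $C$. This proves (c). Obviously (c) implies (b), and by Noether normalization it implies (d).

Now assume that (a) fails. Let $\overline Y$ be a smooth projective curve of genus $2$ over $\bar k$, with Jacobian $J$. By~\cite{FJ}, a nonzero abelian variety over an algebraically closed field which is not algebraic over a finite field has points of infinite order. The group $J(\bar k)$ is generated by the classes $P-Q$, and
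\[
2(P-Q)=(K_{\overline Y}-2Q)-(K_{\overline Y}-2P).
\]
Hence $K_{\overline Y}-2P$ has infinite order for some point $P$. Under the isomorphism $\Pic(\overline Y\smallsetminus P)\simeq J(\bar k)$, this is the class of the canonical bundle. Let $Y$ be a model of $\overline Y\smallsetminus P$ over a finite extension of $k$, regarded as a curve over $k$. Then $\Omega_Y$ is not torsion. Writing $Y=\Spec\SO_K$, we see from Proposition~\ref{obstruction} that (b) and (d) both fail.
\end{proof}

For singular curves, the evident local condition turns out to be the only one.

\begin{theorem}\label{singular}
Let $k$ be algebraic over $\FF_p$ and let $Y$ be a reduced affine $k$--scheme of finite type and pure dimension $1$. Then $Y$ has an \'etale cover which is a closed subscheme of $\Aff^2_k$ if and only if all the tangent spaces of $Y$ have dimension at most $2$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse, let $t_0:Y\to\Aff^1$ be a finite morphism. By the Chinese remainder theorem there is a function $t_1$ on $Y$ whose differential is nonzero at each singular point. Put $t=t_1+t_0^{pj}$. For large $j$ the function $t$ has a pole at every point at infinity of the normalization of $Y$, so $t:Y\to\Aff^1$ is finite. It is flat because $\SO(Y)$ has no $k[t]$--torsion. Since $dt=dt_1$, the tangent spaces of the fibers of $t$ have dimension at most $1$. Thus $\SO(Y)$ is curvilinear over $k[t]$, and Theorem~\ref{general} applies.
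\end{proof}

We give three further consequences.

\begin{corollary}\label{units}
Let $k$ be algebraic over a finite field and let $K$ be a finite extension of $k(t)$. Then $\SO_K$ has a finite \'etale extension $\SO_L$ which is generated as a $k$--algebra by two units.
\end{corollary}

\begin{proof}
Take $u=x(x-t)$ in Theorem~\ref{general} and pass to a factor of $C$. The elements $\alpha$ and $\alpha-t$ are units and generate $k[t][\alpha]$.
\end{proof}

The \'etale covers of the affine line found by Abhyankar in~\cite{Ab} are given by polynomials with constant discriminant. Covers of this kind suffice to exhaust the fundamental group:

\begin{corollary}\label{line}
Let $k=\overline\FF_p$. Every connected \'etale cover of $\Aff^1_k$ is dominated by a curve $f(t,x)=0$, where $f\in k[t][x]$ is monic and irreducible and its discriminant is a nonzero constant. In particular, every finite group generated by its Sylow $p$--subgroups is a quotient of the Galois group of such a polynomial.
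\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} (c) and let $f$ be the minimal polynomial of $\alpha$. The algebra $k[t][x]/(f)$ is \'etale over $k[t]$, so the discriminant of $f$ is a unit. By Raynaud's theorem~\cite{Ra}, the groups in the statement are Galois groups of connected \'etale covers of $\Aff^1_k$.
\end{proof}

\begin{corollary}\label{unbounded}
Let $k=\overline\FF_p$. The least possible degree $[L:K]$ in Theorem~\ref{main} (b) is unbounded as $K$ runs over the cubic extensions of $k(t)$. The least possible degree in (d) is unbounded among once--punctured curves of genus $2$.
\end{corollary}

\begin{proof}
Fix $\overline Y$ of genus $2$. The map $P\mapsto K_{\overline Y}-2P$ has finite fibers and $J$ has finitely many points of each order. So the order of the canonical bundle of $\overline Y\smallsetminus P$ is unbounded as $P$ runs over the non--Weierstrass points. For such $P$ there is a function $t$ with polar divisor $3P$. Now use Proposition~\ref{obstruction}.
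\end{proof}

\section{Second application: totally real and CM integers}\label{real.section}

From now on $A=\ZZ$. The derivative of $h/\gamma^N$ can no longer vanish, but we can make it divisible by a given integer. We can also choose $q$ and $h$ so that all the roots of $g$ and of its conjugates lie on a line. The outcome is the following.

\begin{theorem}\label{real}
Let $K\subset\CC$ be a totally real (respectively, CM) number field and let $s\geq1$ be an integer. There is an algebraic integer $\alpha$ such that
\begin{enumerate}
\item $\SO_K\subset\ZZ[\alpha]$;
\item the field $L=\QQ(\alpha)$ is totally real (respectively, CM);
\item the index $[\SO_L:\ZZ[\alpha]]$ is prime to $s$, and $L/K$ is unramified above the primes dividing $s$.
\end{enumerate}
\end{theorem}

\begin{noname}\label{setup.real}
{\bf Notation.} We treat both cases together. Let $r=[K:\QQ]$ and $\rho=\binom r2$.
\begin{enumerate}
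\item If $K$ is totally real, let $\ell=\RR$ and let $\iota$ be the identity of $K(x)$. If $K$ is CM, let $\ell=\frac12+i\RR$ and let $\iota$ be the involution of $K(x)$ which is complex conjugation on $K$ and sends $x$ to $1-x$. We let $\iota$ act on $\RR(x)$ through its action on $x$.
\item For $f\in K(x)$ and an embedding $\sigma:K\to\CC$, we write $f^\sigma$ for the image of $f$ in $\CC(x)$. On $\ell$ we have $\overline{f^\sigma}=(\iota f)^\sigma$. Thus $f^\sigma$ is real on $\ell$ whenever $\iota f=f$.
\item For $q\in\SO_K[x]$, let $I(q)\in\ZZ[x]$ be the determinant of $1,q,\dots,q^{r-1}$ in a fixed $\ZZ$--basis of $\SO_K$. It is a nonzero constant multiple of the product of the $q^\sigma-q^\tau$ over the unordered pairs of distinct embeddings. We put
\[
\delta(q)=I(q)\cdot\mathrm{Norm}_{K/\QQ}(q')\in\ZZ[x].
\]
\end{enumerate}
\end{noname}

\begin{lemma}\label{real.pair}
There is a separating pair $(q,\gamma)$ for $\SO_K$ such that $\iota q=q$, $\iota\gamma=\pm\gamma$, and the zeros of $\gamma$ are simple and lie on $\ell$.
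\end{lemma}

\begin{proof}
{\it Step 1.} We find $q_0\in\SO_K[x]$ with $\iota q_0=q_0$ and $\delta(q_0)$ primitive. In the totally real case we take the polynomial constructed in the proof of Lemma~\ref{pairs}.

In the CM case, let $c_1,\dots,c_{2r}$ be the invariant polynomials $b+\bar b$ and $xb+(1-x)\bar b$, where $b$ runs over a basis of $\SO_K$. Their $\ZZ[x]$--span contains $(2x-1)\SO_K$, so they span $\SO_K\otimes\FF_p(x)$ for every prime $p$. Hence $I(\sum u_ic_i)$ is nonzero modulo every $p$. It is a form of degree $\rho$ in the $u_i$, whose coefficients are polynomials in $x$ of degree at most $\rho$. Take $D>\max(\rho,1)$ and put
\[
\nu=x(1-x),\qquad q_0=\nu+\sum_{i=1}^{2r}c_i\nu^{D^i}.
\]
Under the substitution $u_i=\nu^{D^i}$, distinct monomials of degree $\rho$ acquire degrees in $x$ that differ by at least $2D$. No cancellation can occur, so $I(q_0)=I(q_0-\nu)$ is nonzero modulo every $p$. Since $q_0'(0)=1$, it follows that $\delta(q_0)$ is primitive.

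\smallskip
\noindent{\it Step 2.} We move the zeros onto $\ell$. Choose a nonzero $\beta\in\SO_K$ with $K=\QQ(\beta)$. Choose $w\in\ZZ[x]$ of degree $e>\deg q_0$ whose zeros are simple and lie on $\ell$. In the CM case we require in addition that $\iota\beta=-\beta$ and $\iota w=-w$. Such a $\beta$ exists because the purely imaginary elements of $K$ form a $\QQ$--vector space contained in no proper subfield. For $w$ we can take $(2x-1)\prod_{j=1}^n((2x-1)^2+j^2)$ with $n$ large.

For a positive integer $M$ put $q=M\beta w+q_0$, so that $\iota q=q$. The leading coefficient of $\delta(q)$ is $cM^{\rho+r}$, where $c$ is a nonzero integer independent of $M$. Let $M$ be a multiple of $c$. If $p\nmid M$, then this coefficient is nonzero modulo $p$. If $p\mid M$, then $\delta(q)\equiv\delta(q_0)\not\equiv0\pmod p$. So $\delta(q)$ is primitive.

The polynomials $q^\sigma/M$ and $(q^\sigma-q^\tau)/M$, for $\sigma\neq\tau$, have degree $e$ and are real on $\ell$. As $M\to\infty$ they tend to nonzero multiples of $w$. For large $M$ each of them therefore changes sign $e$ times along $\ell$, and has all its zeros on $\ell$. By Rolle's theorem the zeros of $(q^\sigma)'$ lie on $\ell$ as well. Thus all the zeros of $\delta(q)$ lie on $\ell$.

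Let $\gamma$ be the product of the distinct irreducible factors of $\delta(q)$ in $\ZZ[x]$. Then $\delta(q)$ is a unit of $\ZZ[x,\gamma^{-1}]$, so $(q,\gamma)$ is a separating pair. The set of zeros of $\gamma$ is stable under complex conjugation, which agrees with $\iota$ on $\ell$. Hence $\iota\gamma=\pm\gamma$.
\end{proof}

\begin{lemma}\label{oscillation}
Let $(q,\gamma)$ be as in Lemma~\ref{real.pair} and let $m=\deg\gamma$. There exist $N>\deg q$ and a monic $h\in\ZZ[x]$ of degree $N(m+1)$ such that
\begin{enumerate}
\item $(h,\gamma)=\ZZ[x]$ and $(h/\gamma^N)'\in s\ZZ[x,\gamma^{-1}]$;
\item for every $\sigma$, all the zeros of $h-\gamma^Nq^\sigma$ lie on $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} We describe a lattice of solutions of (1). Take $N_0$ and $h_0$ as in Lemma~\ref{skolem} and an integer $j>\deg q$. Put
\[
N=4sjN_0,\qquad h_1=(h_0\cdot\iota h_0)^{2sj},\qquad
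\Phi_1=\frac{h_1}{\gamma^N}=\Bigl(\frac{h_0\cdot\iota h_0}{\gamma^{2N_0}}\Bigr)^{2sj}.
\]
Then $h_1$ is monic of degree $N(m+1)$ and satisfies (1). The function $\Phi_1$ is $\iota$--invariant and nonnegative on $\ell$. It has poles of order exactly $N$ at the zeros of $\gamma$ and at $\infty$.

Let $V$ be the real vector space of $\iota$--invariant functions $f/\gamma^{N-1}$, with $f\in\RR[x]$ and $\deg f\leq(N-1)(m+1)$. These are the invariant elements of $\RR(x)$ whose poles lie among those of $\Phi_1$ and have order at most $N-1$. Since $\iota$ is defined over $\QQ$, the elements with $f\in s\ZZ[x]$ form a lattice $\Lambda$ of full rank in $V$. For every $\Phi\in\Phi_1+\Lambda$, the polynomial $\gamma^N\Phi=h_1+\gamma f$ is monic of degree $N(m+1)$ and satisfies (1).

\smallskip
\noindent{\it Step 2.} We find elements of $\Phi_1+V$ with large oscillation. Parametrize $\ell$ by $y\in\RR$, setting $x=y$ in the totally real case and $x=\frac12+iy$ in the CM case. Let $y_1,\dots,y_m\in\RR$ correspond to the zeros of $\gamma$. There are positive real numbers $a_0,\dots,a_m$ such that $\Phi_1\sim(a_0y)^N$ at $\infty$ and $\Phi_1\sim a_n^N(y-y_n)^{-N}$ at $y_n$. Put
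\[
\phi=a_0y-\sum_{n=1}^m\frac{a_n}{y-y_n}.
\]
On each of the $m+1$ intervals of $\RR\smallsetminus\{y_1,\dots,y_m\}$ the function $\phi$ increases from $-\infty$ to $+\infty$. In the CM case $\iota$ is the substitution $y\mapsto-y$, so $\Phi_1$ is even and $\phi$ is odd.

Let $P(z)=\prod_{n=1}^{N/2}(z^2-(2n-1)^2)$. This is an even monic polynomial of degree $N$. Its values at the $N+1$ even integers of $[-N,N]$ are nonzero and alternate in sign. For $\lambda>0$ put $P_\lambda=\lambda^NP(\phi/\lambda)$. This function is real on $\ell$, and in the CM case it is even in $y$, so it is an invariant element of $\RR(x)$. It has the same poles as $\Phi_1$, with the same leading terms. Therefore $P_\lambda\in\Phi_1+V$.

\smallskip
\noindent{\it Step 3.} Choose $\Phi_\lambda\in\Phi_1+\Lambda$ so that $\Phi_\lambda-P_\lambda$ lies in a fixed bounded fundamental domain of $\Lambda$. Suppose that the poles of a rational function lie among those of $\phi$ and have order at most $N-1$. Then it is bounded on $\ell$ by a constant times $(1+|\phi|)^{N-1}$. We apply this to a basis of $V$ and to the $q^\sigma$. At every point of $\ell$ where $\phi=z\lambda$, with $z$ an even integer in $[-N,N]$, we obtain
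\[
\Phi_\lambda-q^\sigma=\lambda^NP(z)+O(\lambda^{N-1})\qquad(\lambda\to\infty).
\]
For large $\lambda$, the real function $\Phi_\lambda-q^\sigma$ thus has at least $N$ zeros on each of the $m+1$ intervals. If $h=\gamma^N\Phi_\lambda$, these account for all the $N(m+1)$ zeros of $h-\gamma^Nq^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Take $q$, $\gamma$, $N$ and $h$ as in Lemmas~\ref{real.pair} and~\ref{oscillation}. Let $g=h-\gamma^Nq$, let $C=\SO_K[x]/(g)$ and let $\alpha\in\CC$ be a root of $g$. The ring $\SO_K[\alpha]$ is the quotient of $C$ by a minimal prime. By Proposition~\ref{criterion} (2) it equals $\ZZ[\alpha]$, which proves (1).

Every conjugate of $\alpha$ over $\QQ$ is a root of some $g^\sigma$, so it lies on $\ell$. If $\ell=\RR$, then $L$ is totally real. If $\ell=\frac12+i\RR$, then $(2\alpha-1)^2$ is totally real and totally negative, so $L$ is CM. This proves (2).

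Let $p$ be a prime dividing $s$. By Proposition~\ref{criterion} (3), $C\otimes\ZZ_{(p)}$ is \'etale over $\SO_K\otimes\ZZ_{(p)}$. It is therefore a product of Dedekind domains, and $\ZZ_{(p)}[\alpha]$ is one of the factors. This proves (3).
\end{proof}

\begin{corollary}\label{union}
The ring of all totally real algebraic integers is the union of an increasing sequence of rings $\ZZ[\alpha_1]\subset\ZZ[\alpha_2]\subset\cdots$. The same is true of the ring of integers of the compositum of all CM fields.
\end{corollary}

\begin{proof}
Enumerate the elements of the ring as $\beta_1,\beta_2,\dots$ and put $\alpha_1=0$. To obtain $\alpha_{n+1}$, apply Theorem~\ref{real} to a totally real (respectively, CM) number field containing $\alpha_n$ and $\beta_n$.
\end{proof}

\begin{remark}
In characteristic $p$ the vanishing of $(h/\gamma^N)'$ makes $C$ regular at all primes at once. Over $\ZZ$ our argument controls only finitely many primes at a time. It does not decide whether the order in Theorem~\ref{real} can be taken to be all of $\SO_L$.
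\end{remark}

\end{document}
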